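# A short proof of the central limit theorem and the law of the iterated logarithm for the Biggins martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Kabluchko proved an almost surely weak functional central limit theorem (CLT) and a law of the iterated logarithm (LIL) for the Biggins martingale. We derive both from one inequality, obtained by Lindeberg's replacement method, and one elementary bound on a random walk. The proof needs neither the Berry–Esseen inequality nor renewal theory. It also shows that the LIL holds under the hypotheses of the CLT alone.

## 1. Results

Consider a supercritical branching random walk on $\mathbb R$, started by one individual at the origin. Individuals are labelled by finite words $u$ over $\mathbb N$, and an individual may have infinitely many children. Write $|u|$ for the generation of $u$ and $S(u)$ for its position. Sums over $u$ run over the individuals that are born. Let $\mathcal F_n$ be generated by the reproduction data (numbers and displacements of children) attached to words of length less than $n$. Put

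$$
m(\theta)=\mathbb E\sum_{|u|=1}e^{-\theta S(u)},\qquad W_n(\theta)=m(\theta)^{-n}\sum_{|u|=n}e^{-\theta S(u)} .
$$

We assume throughout that

$$
m(1)=1,\qquad m(2)<1,\qquad \sigma^2:=\operatorname{Var}W_1(1)<\infty. \tag{H}
$$

The nonnegative mean-one martingales $W_n:=W_n(1)$ and $Z_n:=W_n(2)$ converge a.s. to finite limits $W$ and $Z$. Set

$$
\rho=\sqrt{m(2)},\qquad v^2=\frac{\sigma^2}{1-\rho^2},\qquad R_n=\frac{W-W_n}{\rho^{n}} .
$$

**Theorem 1.** *Assume* (H). *Then $\operatorname{Var}W=v^2$, and the following hold.*

**(a)** *Let $(U_r)_{r\ge0}$ be a centred Gaussian sequence with covariance $\rho^{|r-s|}$, independent of the branching random walk. For almost every $\omega$, the conditional law of $(R_{n+r})_{r\geq 0}$ given $\mathcal F_n$ converges weakly on $\mathbb R^\infty$ to the law of $(v\sqrt{Z(\omega)}\,U_r)_{r\ge0}$. In particular, $(R_{n+r})_{r\ge0}$ converges in distribution to $(v\sqrt Z\,U_r)_{r\ge0}$.*

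**(b)** *Almost surely,*

$$
\limsup_{n\to\infty}\frac{R_n}{\sqrt{2\log n}}=v\sqrt Z,\qquad \liminf_{n\to\infty}\frac{R_n}{\sqrt{2\log n}}=-v\sqrt Z .
$$

### Previous results

For Galton–Watson processes with finite variance, see Heyde [6] for the CLT and Heyde and Leslie [7] for the LIL. Rösler, Topchii and Vatutin [16] proved a CLT for weighted branching processes.

The best previous result in our setting is due to Iksanov and Kabluchko [10]. They proved (a) under (H). They proved (b) assuming in addition that $m(r)^{1/r}$ decreases on $[1,2]$ and that

$$
\mathbb E[Z_1\log^+Z_1]<\infty,\qquad 2m'(2)/m(2)<\log m(2), \tag{UI}
$$

where $m'$ is the left derivative. Their statement also records the classical fact that $W$ and $Z$ are then positive on the survival event; see Section 5.

Later work treats the CLT at complex parameters [11], and the LIL for Nerman's martingale [12] and for branching Markov processes and superprocesses [8, 9]. I know of no proof of (b) other than the one in [10].

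### What is new

The main contribution is the proof. In [10], the summands are truncated and recentred, the Berry–Esseen inequality is applied, and the truncation is removed by further estimates. The errors are summed using the asymptotics of an exponentially weighted renewal function [13], in arithmetic and non-arithmetic versions. That argument also uses Biggins' theorem on the minimal position [3] and the positivity of $Z$. Two observations replace all of this.

1. **Smooth test functions suffice.** The LIL concerns levels tending to infinity, so blurring a level by one unit costs nothing. Taylor's formula then gives a single error term for the untruncated sum (Lemma 3), which serves both the CLT and the LIL.
2. **Summing this error needs only a bound on visits to a unit interval.** The relevant random walk can be killed at a barrier. The bound then holds for every walk that can step downwards (Lemma 4).

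Apart from basic facts on weak convergence, the only results quoted in the proof of Theorem 1 are martingale convergence and Lévy's conditional Borel–Cantelli lemma.

There are two by-products. First, the extra hypotheses of [10] disappear from (b). The cases gained are degenerate ones, with $Z=0$, where (b) says that $R_n=o(\sqrt{\log n})$ a.s. Second, both limit theorems hold for every centred square-integrable functional of the tree, as follows.

### The general statement

Define the weights

$$
a_u=\rho^{-|u|}e^{-S(u)},\qquad\text{so that}\qquad \sum_{|u|=n}a_u^2=Z_n .
$$

Let $\mathcal H$ be the space of centred square-integrable functions of all the reproduction data, with norm $\|\xi\|=(\mathbb E\xi^2)^{1/2}$. For $\xi\in\mathcal H$, let $\xi_u$ be the same function evaluated on the subtree rooted at $u$. The variables $\xi_u$, $u\in\mathbb N^n$, are independent copies of $\xi$, independent of $\mathcal F_n$. Put

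$$
T_n(\xi)=\sum_{|u|=n}a_u\xi_u .
$$

This series converges absolutely a.s., since $\mathbb E\sum_{|u|=n}a_u=\rho^{-n}$. Conditional laws given $\mathcal F_n$ always mean the versions obtained by freezing the weights $a_u$.

**Theorem 2.** *Assume* (H).

**(a)** *There is an event of probability one on which, simultaneously for all $\xi\in\mathcal H$, the conditional law of $T_n(\xi)$ given $\mathcal F_n$ converges weakly to $\mathrm N(0,Z\|\xi\|^2)$.*

**(b)** *For each $\xi\in\mathcal H$, almost surely,*

$$
\Lambda(\xi):=\limsup_{n\to\infty}\frac{T_n(\xi)}{\sqrt{2\log n}}=\sqrt Z\,\|\xi\| .
$$

**Credit for the methods.** Lemma 3 uses Lindeberg's method [14]. Lemma 4 combines three standard devices: the many-to-one formula, a barrier (see [17] for both), and time reversal [5, §XII.2]. The passage from summable errors to a LIL, through conditional Borel–Cantelli and approximation by finitely many generations, follows [1] and [10].

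## 2. Two lemmas

Let $N$ denote a standard normal variable, and put

$$
\psi(x)=\min(|x|,|x|^3).
$$

**Lemma 3.** *Let $(Y_i)$ be a finite or countable family of independent centred variables with $\sum_i\mathbb EY_i^2<\infty$. Put $s_i^2=\mathbb E[Y_i^2;|Y_i|\le1]$ and $s^2=\sum_is_i^2$. If $f\in C^3(\mathbb R)$ and its first three derivatives are bounded in absolute value by $L$, then*

$$
\Big|\mathbb Ef\Big(\sum_iY_i\Big)-\mathbb Ef(sN)\Big|\le3L\sum_i\mathbb E\psi(Y_i).
$$

*Proof.* For all real $x$ and $y$,

$$
\big|f(y+x)-f(y)-xf'(y)-\tfrac12x^2\mathbf 1_{\{|x|\le1\}}f''(y)\big|\le2L\psi(x).
$$

This follows from Taylor's formula if $|x|\le1$, and from $|f'|\le L$ if $|x|>1$. Hence

$$
\big|\mathbb Ef(y+Y_i)-f(y)-\tfrac12s_i^2f''(y)\big|\le2L\,\mathbb E\psi(Y_i).
$$

Jensen's inequality gives $s_i^3\le\mathbb E[|Y_i|^3;|Y_i|\le1]\le\mathbb E\psi(Y_i)$. So, again by Taylor's formula,

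$$
\big|\mathbb Ef(y+s_iN)-f(y)-\tfrac12s_i^2f''(y)\big|\le\tfrac L6s_i^3\,\mathbb E|N|^3\le L\,\mathbb E\psi(Y_i).
$$

Thus $|\mathbb Ef(y+Y_i)-\mathbb Ef(y+s_iN)|\le3L\,\mathbb E\psi(Y_i)$ for every $y$. For a finite family, replace the $Y_i$ one at a time by independent $\mathrm N(0,s_i^2)$ variables and add the errors. The countable case follows because the partial sums converge in $L^2$ and $f$ is Lipschitz. ∎

**Lemma 4.** *If $\nu$ is a probability measure on $\mathbb R$ with finite second moment, then*

$$
\sum_{n\ge0}\sum_{|u|=n}\int\psi(a_ux)\,\nu(dx)<\infty\qquad\text{a.s.}
$$

*Proof.* Since $\mathbb EZ_1=1$, the measure $\mathbb E\sum_{|u|=1}a_u^2\delta_{\log a_u}$ is a probability measure. Let $(V_n)$ be a random walk with this step law and $V_0=0$. Write $u|k$ for the ancestor of $u$ in generation $k$. Induction on $n$ gives the many-to-one formula: for measurable $g\ge0$,

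$$
\mathbb E\sum_{|u|=n}a_u^2\,g(\log a_{u|0},\dots,\log a_{u|n})=\mathbb E\,g(V_0,\dots,V_n). \tag{1}
$$

In particular $\mathbb Ee^{-V_1}=1/\rho>1$, so $\mathbb P(V_1<0)>0$. Given $K\in\mathbb N$, we can therefore choose $\ell$ with $p:=\mathbb P(V_\ell<-K-1)>0$. We claim that, for every interval $I$ of length one,

$$
\sum_{n\ge0}\mathbb P\Big(V_n\in I,\ \max_{k\le n}V_k\le K\Big)\le\frac\ell p. \tag{2}
$$

Reversing the order of the first $n$ steps shows that the $n$th term equals $\mathbb P(A_n)$, where

$$
A_n=\{V_n\in I,\ \ V_n-V_k\le K\text{ for all }k\le n\}.
$$

The event $B_n=A_n\cap\{V_{n+\ell}-V_n<-K-1\}$ has probability $p\,\mathbb P(A_n)$. On $B_n$, the point $V_{n+\ell}$ lies more than $K$ below every point of $I$, so no $A_j$ with $j\ge n+\ell$ occurs. Hence at most $\ell$ of the events $B_n$ occur. Taking expectations gives (2).

For $x\neq0$ we have $\psi(a_ux)=a_u^2x^2e^{-|\log a_u+\log|x||}$. Let $G_K=\{\sup_ua_u\le e^K\}$. Apply (1), and then apply (2) to the unit intervals on either side of $-\log|x|$:

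$$
\begin{aligned}
\mathbb E\Big[\mathbf 1_{G_K}\sum_u\psi(a_ux)\Big]
&\le x^2\sum_{n\ge0}\mathbb E\Big[e^{-|V_n+\log|x||};\ \max_{k\le n}V_k\le K\Big]\\
&\le x^2\,\frac{2\ell}p\sum_{j\ge0}e^{-j}.
\end{aligned}
$$

Integrating against $\nu$ shows that the series in the lemma is finite a.s. on $G_K$. Finally, $\bigcup_KG_K$ has probability one, because $\sup_ua_u^2\le\sup_nZ_n<\infty$ a.s. ∎

## 3. Proof of Theorem 2

Let $M_n=\sup_{|u|=n}a_u$, with $\sup\varnothing=0$. Lemma 4 with $\nu=\delta_1$ shows that $M_n\to0$ a.s. So the event

$$
\Omega_0=\Big\{\sup_nZ_n<\infty,\ \ Z_n\to Z,\ \ M_n\to0\Big\}
$$

has probability one.

Let $\xi\in\mathcal H$ have law $\nu$, and put $\tau=\sqrt Z\,\|\xi\|$. On $\Omega_0$, Lemma 3 with the weights frozen gives

$$
\big|\mathbb E[f(T_n(\xi))\mid\mathcal F_n]-\mathbb E_Nf(\tau_nN)\big|\le3L\varepsilon_n. \tag{3}
$$

Here $\mathbb E_N$ integrates over $N$ only, and

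$$
\tau_n^2=\sum_{|u|=n}a_u^2\int x^2\mathbf 1_{\{a_u|x|\le1\}}\,\nu(dx),\qquad
\varepsilon_n=\sum_{|u|=n}\int\psi(a_ux)\,\nu(dx).
$$

Since $a_u\le M_n$ and $\psi(y)\le y^2\min(1,|y|)$,

$$
Z_n\int x^2\mathbf 1_{\{M_n|x|\le1\}}\,\nu(dx)\le\tau_n^2\le Z_n\|\xi\|^2,\qquad
\varepsilon_n\le Z_n\int x^2\min(1,M_n|x|)\,\nu(dx).
$$

By dominated convergence, $\tau_n\to\tau$ and $\varepsilon_n\to0$ on $\Omega_0$.

**Part (a)** now follows from (3), since smooth compactly supported functions determine weak convergence to a probability measure, and $\Omega_0$ does not depend on $\xi$.

**Part (b).** By Lemma 4, $\sum_n\varepsilon_n<\infty$ a.s. Fix a rational $c>0$, and for $n\ge1$ put

$$
t_n=c\sqrt{2\log n},\qquad D_n=\{T_n(\xi)>t_n\},\qquad p_n=\mathbb P(D_n\mid\mathcal F_n).
$$

Choose a smooth $f$ with $\mathbf 1_{[1,\infty)}\le f\le\mathbf 1_{(0,\infty)}$. Applying (3) to the translates $f(\cdot-t_n)$ and $f(\cdot-t_n+1)$ gives, with an absolute constant $C$,

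$$
\mathbb P_N(\tau_nN>t_n+1)-C\varepsilon_n\ \le\ p_n\ \le\ \mathbb P_N(\tau_nN>t_n-1)+C\varepsilon_n .
$$

Recall that $\log\mathbb P(N>x)\sim-x^2/2$ as $x\to\infty$. Hence both Gaussian probabilities are $n^{-c^2/\tau^2+o(1)}$ if $\tau>0$, and $O(n^{-2})$ if $\tau=0$. Therefore, almost surely,

$$
\sum_np_n<\infty\ \text{ on }\{\tau<c\},\qquad \sum_np_n=\infty\ \text{ on }\{\tau>c\}. \tag{4}
$$

*Upper bound.* The sum $p_1+\dots+p_n$ is $\mathcal F_n$-measurable. So for every $K\in\mathbb N$,

$$
\mathbb E\sum_n\mathbf 1_{D_n}\mathbf 1_{\{p_1+\dots+p_n\le K\}}=\mathbb E\sum_np_n\mathbf 1_{\{p_1+\dots+p_n\le K\}}\le K .
$$

Thus, a.s. on $\{\sum_np_n<\infty\}$, only finitely many $D_n$ occur. Using (4) for all rational $c>0$, we obtain for every $\xi\in\mathcal H$

$$
\Lambda(\xi)\le\sqrt Z\,\|\xi\|\qquad\text{a.s.} \tag{5}
$$

*Lower bound when $\xi$ is $\mathcal F_r$-measurable for some $r\geq1$.* Lévy's lemma [18, Theorem 12.15] states that if $(\mathcal G_k)$ is a filtration and $E_k\in\mathcal G_{k+1}$, then infinitely many $E_k$ occur a.s. on $\{\sum_k\mathbb P(E_k\mid\mathcal G_k)=\infty\}$.

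Here $D_n\in\mathcal F_{n+r}$, so the lemma applies to $E_k=D_{j+kr}$ and $\mathcal G_k=\mathcal F_{j+kr}$ for each $j=1,\dots,r$. If $\sum_np_n$ diverges, it diverges along one of these $r$ progressions. By (4), $\Lambda(\xi)\ge c$ a.s. on $\{\tau>c\}$. Hence $\Lambda(\xi)\geq\tau$ a.s. on $\{\tau>0\}$. On $\{\tau=0\}$, (5) gives $\Lambda(\xi)\ge-\Lambda(-\xi)\ge0$. This proves (b) for such $\xi$.

*Lower bound in general.* Let $\eta_r=\mathbb E[\xi\mid\mathcal F_r]$, so that $\|\eta_r-\xi\|\to0$. By the previous case, the linearity of $T_n$ and (5), almost surely

$$
\sqrt Z\,\|\eta_r\|=\Lambda(\eta_r)\le\Lambda(\xi)+\Lambda(\eta_r-\xi)\le\Lambda(\xi)+\sqrt Z\,\|\eta_r-\xi\| .
$$

Let $r\to\infty$. ∎

## 4. Proof of Theorem 1

Conditioning on $\mathcal F_n$ gives $\|T_n(\xi)\|^2=\mathbb EZ_n\,\|\xi\|^2=\|\xi\|^2$, so $T_n$ is a linear isometry of $\mathcal H$. Splitting the tree at generation $n$ gives

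$$
W_{n+r}-W_n=\rho^n\,T_n(W_r-1). \tag{6}
$$

The case $r=1$ shows that the orthogonal increments $W_{n+1}-W_n$ have variances $\sigma^2\rho^{2n}$. Hence $W_n\to W$ in $L^2$, and

$$
\mathbb E[(W-W_r)(W-W_s)]=v^2\rho^{2\max(r,s)}.
$$

In particular, $\mathbb EW=1$ and $\operatorname{Var}W=v^2$. Letting $r\to\infty$ in (6) gives $W-W_n=\rho^nT_n(W-1)$. Subtracting (6) from this identity, we conclude that

$$
R_{n+r}=T_n(R_r),\qquad \mathbb E[R_rR_s]=v^2\rho^{|r-s|}. \tag{7}
$$

**(a)** Apply Theorem 2(a) to all finite linear combinations $\xi=\sum_rc_rR_r$. By (7), for every $\omega\in\Omega_0$ the conditional law of $\sum_rc_rR_{n+r}$ converges to the law of $v\sqrt{Z(\omega)}\sum_rc_rU_r$. The Cramér–Wold theorem gives convergence of the finite-dimensional distributions, which is weak convergence on $\mathbb R^\infty$. The unconditional statement follows by bounded convergence.

**(b)** Apply Theorem 2(b) to $\xi=R_0$ and $\xi=-R_0$, using $T_n(R_0)=R_n$ and $\|R_0\|=v$. ∎

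## 5. The positivity clause

The LIL in [10] also states that, under (UI), $W$ and $Z$ are a.s. positive on the survival event. This is classical and was not used above. We include it to recover the full statement of [10].

Let $J$ be the number of children of the ancestor. By Section 4, $W=\sum_{|u|=1}e^{-S(u)}W^{(u)}$, where the $W^{(u)}$ are independent copies of $W$, independent of $\mathcal F_1$, and $\mathbb EW=1$. So $\mathbb P(W=0)$ is a fixed point in $[0,1)$ of $s\mapsto\mathbb Es^J$, where $s^\infty=0$. The only such fixed point is the extinction probability. Since extinction forces $W=0$, we get $W>0$ a.s. on survival.

For $Z$ we quote, as [10] does, Biggins' theorem [2] in the form given by Lyons [15]; see also [4]. It states the following. Suppose that $m(\theta)$ and $m'(\theta):=-\mathbb E\sum_{|u|=1}S(u)e^{-\theta S(u)}$ are finite, that $\mathbb E[W_1(\theta)\log^+W_1(\theta)]<\infty$, and that $\theta m'(\theta)/m(\theta)<\log m(\theta)$. Then $\lim_nW_n(\theta)>0$ a.s. on survival.

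At $\theta=2$, this $m'(2)$ is the left derivative of $m$. It exceeds $-\infty$ by convexity of $m$ on $[1,2]$, and it is less than $+\infty$ by (UI). The other two conditions are exactly (UI).
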